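\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Convex Polygons with a Divisible Number of Interior Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $P\subset\R^2$ in general position and a convex polygon $K$ with vertices in $P$, let $\iota(K)$ be the number of points of $P$ inside $K$. We prove that for all $k\ge3$ and $q\ge1$, every sufficiently large $P$ spans a convex $k$-gon $K$ with
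\[
\iota(K)\equiv0\pmod q .
\]
This settles a 1991 conjecture of Bialostocki, Dierker, and Voxman. The main step is a structure theorem: a large set with no empty convex $k$-gon contains a large configuration of one explicit order type, up to reflection.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.} All point sets in this paper are planar and \emph{in general position}, meaning that no three of their points are collinear. A \emph{convex $k$-gon of $P$} is a convex polygon $K$ with $k$ vertices, all in $P$. We write $\iota(K)$ for the number of points of $P$ in its interior, and call $K$ a \emph{$k$-hole} if $\iota(K)=0$.

Erd\H{o}s and Szekeres \cite{ES} proved that every large set has a convex $k$-gon. Holes behave differently. Every large set has a $6$-hole, as shown by Gerken \cite{Ge} and Nicol\'as \cite{Ni}, but Horton \cite{Ho} constructed arbitrarily large sets with no $7$-hole. Bialostocki, Dierker, and Voxman \cite{BDV} conjectured that the obstruction disappears when interior points are counted modulo a fixed integer, that is, that the following question has a positive answer.

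\begin{question}\label{ques:mod}
Let $k\ge3$ and $q\ge1$. Does every sufficiently large point set have a convex $k$-gon $K$ such that $q$ divides $\iota(K)$?
\end{question}

They proved this for $k\ge q+2$. Caro \cite{Ca} extended their result to weights in a finite abelian group, and Koshelev \cite{Ko10} greatly reduced the required number of points when $k\ge2q-1$. K\'arolyi, Pach, and T\'oth \cite{KPT} enlarged the range to $k\ge5q/6+O(1)$. According to \cite{Ko09}, Valtr announced the range $k\ge3q/4+O(1)$ but did not publish it. For each fixed $k\ge7$, these results cover only finitely many $q$. See \cite{KK} for a recent account.

A hole is a solution for every $q$, so Question~\ref{ques:mod} is really about sets without holes. This leads to a second question.

\begin{question}\label{ques:structure}
Which configurations must appear in every large set that has no $k$-hole?
\end{question}

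Valtr \cite{Va02} showed that such a set spans a triangle with many interior points. This also follows from his theorem on open cups and caps \cite{Va07}, for which \v{C}ern\'y \cite{Ce} gave a short proof. Bukh, Chao, and Holzman \cite{BCH} conjectured that such a set contains a large subset with the order type of a Horton set.

\paragraph{Results and paper organization.} We answer Question~\ref{ques:mod} for all $k$ and $q$, by way of a result on Question~\ref{ques:structure}. Two sets have the same \emph{order type} if some bijection between them preserves the orientation of every triple. Put
\[
T_m=\Bigl\{\sum_{i=1}^m e_i\,(100^{-i},10^{-i}) : e_1,\dots,e_m\in\{0,1\}\Bigr\}.
\]

\begin{theorem}\label{thm:modular}
For all $k\ge3$ and $q\ge1$, every sufficiently large finite set $P\subset\R^2$ in general position has a convex $k$-gon $K$ with $\iota(K)\equiv0\pmod q$.
\end{theorem}

\begin{theorem}\label{thm:structure}
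For all $k\ge3$ and $m\ge1$, every sufficiently large finite set $P\subset\R^2$ in general position has a $k$-hole, or has a subset with the order type of $T_m$ or of its mirror image.
\end{theorem}

The set $T_m$ spans a triangle with $m-2$ interior points, so Theorem~\ref{thm:structure} strengthens the qualitative form of the planar result of \cite{Va02}. It does not settle the conjecture of \cite{BCH}. Its proof uses compactness, and we obtain no explicit bound on $|P|$ in either theorem.

In Section~\ref{sec:modular} we deduce Theorem~\ref{thm:modular} from Theorem~\ref{thm:structure}. Inside a copy of $T_m$ we find convex $(2j+2)$-gons with $-j$ interior points modulo $q$. We then add exactly $j$ interior points using few new vertices.

Theorem~\ref{thm:structure} takes more work. Section~\ref{sec:caps} shows that an infinite sequence of points without holes has an infinite upper hull. In Section~\ref{sec:diamonds} we apply this to a stationary limit of finite sets, and show that a set avoiding both holes and a pattern called a \emph{diamond} has a dense decreasing subset. In Section~\ref{sec:structure} we prove that a set avoiding $T_m$ and its mirror image has a large part in which the directions split into boundedly many sectors, each free of diamonds. We then eliminate the sectors one at a time.

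\smallskip

Up to reflection, $T_m$ is a \emph{decomposable} set in the sense of Balko, Kyn\v{c}l, Langerman, and Pilz \cite{BKLP}. This class includes the cup--cap construction of \cite{ES}. We use the Ramsey property of decomposable sets proved in \cite{BKLP}. K\'arolyi and Solymosi \cite{KS} and K\'arolyi and T\'oth \cite{KT} used related doubling constructions to study convex polygons in sets with a forbidden order type.

\section{Proof of Theorem~\ref{thm:modular}}\label{sec:modular}

Write $[p,p',p'']=+1$ if the triple is oriented counterclockwise, and $-1$ if it is oriented clockwise.

A \emph{twin of depth $0$} is a single point. A \emph{twin of depth $m$} is a sequence of distinct points consisting of a twin $L$ followed by a twin $R$, both of depth $m-1$, together with a sign $\veps$ such that
\begin{equation}\label{eq:twin}
\begin{aligned}
[p,p',r]&=\veps &&\text{whenever $p$ precedes $p'$ in $L$, and $r\in R$},\\
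[l,p,p']&=-\veps &&\text{whenever $l\in L$, and $p$ precedes $p'$ in $R$}.
\end{aligned}
\end{equation}
Thus the points of a twin are the leaves of a complete binary tree, each of whose inner nodes carries a sign. A \emph{subtwin} is a single leaf, or the union of two subtwins of equal depth that lie below the two children of some node. It is a twin with the inherited signs.

A twin is \emph{uniform} if all its signs agree. The depth and the sign of a uniform twin determine its order type. Two points of $T_m$ that first differ in $e_i$ span a line of slope between $0.8\cdot10^i$ and $1.2\cdot10^i$. So $T_m$, read from left to right, is a uniform twin of sign $-1$, and its mirror image is one of sign $+1$.

Our strategy is to show that one deep twin anywhere in $P$ is enough.

\begin{proposition}\label{prop:twin}
For all $k\ge3$ and $q\ge1$ there is $m$ such that every finite set containing a twin of depth $m$ has a convex $k$-gon $K$ with $\iota(K)\equiv0\pmod q$.
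\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:modular} assuming Theorem~\ref{thm:structure} and Proposition~\ref{prop:twin}]
Take $m$ from Proposition~\ref{prop:twin}. By Theorem~\ref{thm:structure}, a large set has a $k$-hole or a twin of depth $m$. Either one yields the required polygon.
\end{proof}

The following Ramsey statement is a form of Deuber's theorem on trees \cite{De}; for point sets see \cite{BKLP}. We include a proof in Appendix~\ref{app:ramsey}.

\begin{lemma}\label{lem:ramsey}
For all $m$ and $c$ there is $D$ such that every $c$-coloring of the pairs of a twin of depth $D$ is constant on the pairs of some subtwin of depth $m$.
\end{lemma}

By adding to the color of each pair the sign of its lowest common ancestor, we can also make the subtwin uniform.

Next we express $\iota$ as a sum over edges, by the standard device of counting points below segments \cite{EORW}. Rotate $P$ so that its $x$-coordinates are distinct. For distinct $p,p'\in P$, let $b(p,p')$ be the number of points of $P$ that lie vertically below the open segment $pp'$. Set
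\[
A(p,p')=\begin{cases}2b(p,p')+1&\text{if $p'$ is to the left of $p$},\\ -2b(p,p')-1&\text{otherwise}.\end{cases}
\]
Note that $A(p',p)=-A(p,p')$.

\begin{observation}\label{obs:sum}
The sum of $A$ over the counterclockwise directed edges of a convex $n$-gon $K$ of $P$ equals $2\iota(K)+n-2$.
\end{observation}

\begin{proof}
Suppose $K$ has $n_+$ upper edges and $n_-$ lower edges. The sum of $b$ over the upper edges, minus its sum over the lower edges, counts the interior points and the $n_--1$ inner vertices of the lower boundary. Hence the sum of $A$ is $2(\iota(K)+n_--1)+n_+-n_-=2\iota(K)+n-2$.
\end{proof}

\begin{lemma}\label{lem:balanced}
For all $N$ and $q$ there is $m$ with the following property. If $P$ contains a twin of depth $m$, then $P$ has a convex polygon $K^*$ with vertices $a_N,\dots,a_1,b_1,\dots,b_N$, in this cyclic order, such that for each $j\ge1$, every polygon $K$ spanned by $j+1$ of the $a_i$ and $j+1$ of the $b_i$ satisfies
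\[
\iota(K)\equiv-j\pmod q.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ramsey}, there is a uniform twin of depth $N$ and a residue $c$ such that $A(p,p')\equiv c\pmod{2q}$ whenever $p$ precedes $p'$ in the twin. Let $\veps$ be its sign, and let $L,R$ be its halves.

Let $a_1$ be the first leaf of $L$. Going up from $a_1$ to the root of $L$, pick one leaf below the right child of each inner node; this gives $a_2,\dots,a_N$. Symmetrically, let $b_N$ be the last leaf of $R$, and pick $b_{N-1},\dots,b_1$ below the left children of its ancestors in $R$. For $h<i<j$, condition \eqref{eq:twin} gives $[a_h,a_i,a_j]=\veps$ and $[b_h,b_i,b_j]=-\veps$. Applying \eqref{eq:twin} also at the root, we see that all triples of the list $a_N,\dots,a_1,b_1,\dots,b_N$, taken in order, have orientation $-\veps$. So the list is a convex polygon.

Traverse $K$ in the order of this list. Modulo $2q$, the $j$ edges between $a$'s contribute $-c$ each to the sum of $A$, and the $j$ edges between $b$'s contribute $c$ each. The two remaining edges contribute $c$ and $-c$. Observation~\ref{obs:sum} now gives $2\iota(K)+2j\equiv0\pmod{2q}$.
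\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twin}]
We may assume that $P$ has no $k$-hole. Take $K^*$ from Lemma~\ref{lem:balanced}, with $N$ a large multiple of $k$. Mark the vertices $a_{ik}$ and $b_{ik}$ for $1\le i<N/k$.

For distinct marked vertices $u,u'$, let $D(u,u')$ be the convex hull of the arc of $K^*$ that runs from $u$ to $u'$ in the given cyclic order. An \emph{ear of type $(s,w)$ on $(u,u')$} is a convex $(s+2)$-gon of $P$ that lies in $D(u,u')$, has $uu'$ as an edge, and has $w$ interior points. We regard the segment $uu'$ as an ear of type $(0,0)$.

\begin{claim}
For each pair $(u,u')$ there are $s,w\ge1$ with $s+w\le k-2$ such that, writing $v=s+2w$, the pair has an ear of type $(s,w)$ and ears of type $(s',0)$ for all $0\le s'\le\lfloor v/2\rfloor$.
\end{claim}

\begin{proof}
There are at least $k-2$ points of $P\setminus\{u,u'\}$ in $D(u,u')$. List them by increasing distance from the line $uu'$. The convex hull $K_i$ of $u$, $u'$ and the first $i$ listed points contains no other point of $P$. Since there is no $k$-hole, there is a least $i\le k-2$ such that $K_i$ has an interior point. Let $(s,w)$ be its type, so that $s+w=i$ and $s,w\ge1$. For $s'\le i-1$ the ear $K_{s'}$ has type $(s',0)$, and $i-1=s+w-1\ge\lfloor v/2\rfloor$.
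\end{proof}

Call $(s,w)$ the \emph{label} of the pair and $v$ its \emph{value}. An edge of a polygon with marked vertices, directed along the cyclic order, is of one of four kinds: the \emph{chain} kinds $aa$ and $bb$, and the \emph{cross} kinds $ab$ and $ba$. By Ramsey's theorem and its bipartite version, there are $k$ marked $a$'s and $k$ marked $b$'s among which the label depends only on the kind. From now on we use only these vertices.

If we attach ears to some edges of a polygon with these vertices, the result is again a convex polygon, and no vertex is lost. Indeed, the ears lie in regions $D(u,u')$ with disjoint interiors, and the angle at each old vertex is at most the angle of $K^*$ there.

Suppose that both cross kinds have value at least $k-1$. Then the two sides of a segment $a_ib_j$ carry empty ears with any numbers of new vertices up to $\lfloor(k-1)/2\rfloor$. Two such ears form a $k$-hole, which we excluded.

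So some cross kind has a label $(s_0,w_0)$ of value $v_0\le k-2$. Among the two chain kinds choose one of smaller value $v$, and let $(s,w)$ be its label. Write
\[
k-2-v_0=hv+\rho_1+\rho_2,\qquad h\ge0,\quad 0\le\rho_1,\rho_2\le\lfloor v/2\rfloor,
\]
which is possible because $v-1\le2\lfloor v/2\rfloor$. Put $j=w_0+hw$, so that $h+1\le j<k$. Take a polygon spanned by $j+1$ of the $a$'s and $j+1$ of the $b$'s. It has $j$ edges of each chain kind and one edge of each cross kind. Attach to it
\begin{itemize}[nosep]
\item an ear of type $(s_0,w_0)$ on the edge of the chosen cross kind,
\item $h$ ears of type $(s,w)$ and one of type $(\rho_1,0)$ on edges of the chosen chain kind, and
\item an ear of type $(\rho_2,0)$ on an edge of the other chain kind.
\end{itemize}
The resulting convex polygon $K$ has
\[
2j+2+s_0+hs+\rho_1+\rho_2=2+v_0+hv+\rho_1+\rho_2=k
\]
vertices. By Lemma~\ref{lem:balanced}, $\iota(K)\equiv-j+w_0+hw=0\pmod q$.
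\end{proof}

\section{Infinite caps in sets without holes}\label{sec:caps}

\paragraph{Definitions.} We shall work with limits of finite sets, which need not embed in the plane. A \emph{configuration} is a set of integers, called \emph{points}, with an orientation of each triple and a linear order $\prec$. We require that every finite subset can be realized in the plane, in general position and with distinct coordinates, so that the orientations are correct, the order of the integers is the order of the $x$-coordinates, and $\prec$ is the order of the $y$-coordinates.

The words \emph{earlier} and \emph{later} refer to the order of the integers, and \emph{lower} and \emph{higher} refer to $\prec$. The orientations determine whether a point is above the line through two others. Any argument about finitely many points can be carried out in a realization. A configuration is \emph{$k$-hole-free} if no finite set of consecutive points has a $k$-hole.

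\paragraph{Properties.} The first lemma is the well-known link between holes and Helly numbers; see Doignon \cite{Do} and Hoffman \cite{Hf}.

\begin{lemma}\label{lem:cover}
Suppose a finite set $Y$ is covered by $k\ge3$ closed half-planes, each of which contains a point of $Y$ lying in none of the others. Then $Y$ has a $k$-hole.
\end{lemma}

\begin{proof}
For $i=1,\dots,k$ in turn, translate the half-plane $H_i$ inwards as far as possible while $Y$ remains covered. Its boundary then contains a point $y_i\in Y$ that lies in no other half-plane, and this stays true in the later steps. In the end $y_i$ lies on the boundary of $H_i$, while the other $y_j$ lie outside $H_i$. Hence $y_1,\dots,y_k$ are in convex position, and the interior of their hull misses every $H_i$.
\end{proof}

The next lemma can be viewed as an infinite counterpart of the theorem on open cups and caps \cite{Va07,Ce}.

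\begin{lemma}\label{lem:cap}
Let $Z$ be an infinite $k$-hole-free configuration with an earliest point. Then $Z$ has points $u_0,u_1,\dots$, each later than the previous one, such that for all $i<j$ every point later than $u_j$ is below the line $u_iu_j$. If $Z$ has no highest point, then $u_0\prec u_1\prec\cdots$.
\end{lemma}

\begin{proof}
Call a point $u^+$ later than $u$ the \emph{successor} of $u$ if all other points later than $u$ are below the line $uu^+$. Call $u$ \emph{free} if it has no successor. If $u$ is free and $w$ is later than $u$, then infinitely many points are above the line $uw$.

Starting at any point $v$ and passing to successors, we trace a path with decreasing slopes. If such a path is infinite, its vertices are the required $u_i$. Suppose instead that for every $v$ the path stops at a free point $f(v)$. The points from $v$ to $f(v)$ lie on or below this concave path, so
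\begin{equation}\label{eq:free}
\text{they lie on or below the line through $f(v)$ and any later point.}
\end{equation}

We define points $v_i,p_i$ and lines $\ell_i$ recursively, starting from any $v_1$. Put $p_i=f(v_i)$. Choose a point $w_i$ later than $p_i$, which for $i>1$ is above the line $p_{i-1}p_i$. This is possible because $p_{i-1}$ is free. Let $\ell_i$ be the line $p_iw_i$, and let $v_{i+1}$ be the first point after $p_i$ that is above $\ell_i$. By \eqref{eq:free}, all points from $v_i$ up to but excluding $v_{i+1}$ lie on or below $\ell_i$.

The point $p_{i+1}$ is above $\ell_i$. To see this, take a point $w$ that is later than $p_{i+1}$ and above $\ell_i$. By \eqref{eq:free}, $p_{i+1}$ lies on or above the segment $v_{i+1}w$, and both ends of this segment are above $\ell_i$.

Consequently the lines $\ell_1,\ p_1p_2,\ \ell_2,\ p_2p_3,\dots$ have increasing slopes, and $p_j$ is above $\ell_i$ whenever $j\ne i$. The lower half-planes of $\ell_1,\dots,\ell_k$ cover the points from $v_1$ to $p_k$, and $p_i$ lies only in the $i$-th of them. Lemma~\ref{lem:cover} gives a $k$-hole, a contradiction.

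Finally, if $u_{i+1}\prec u_i$, then all points later than $u_{i+1}$ are lower than $u_{i+1}$, and so $Z$ has a highest point.
\end{proof}

\section{Diamonds}\label{sec:diamonds}

In this section we treat a single range of directions, namely the positive slopes.

\paragraph{Definitions and the main property.} Write $p<p'$ if both coordinates of $p$ are smaller than those of $p'$. For sets, $V<U$ means that $v<u$ for all $v\in V$ and $u\in U$. We use the same notation in configurations, and give $V\prec U$ the analogous meaning. A set is \emph{decreasing} if it has no pair $p<p'$.

A \emph{$t$-diamond} consists of four $t$-point sets $V,U,U',W$ with $V<U<W$ and $V<U'<W$, such that $U$ is above and $U'$ is below every line $vw$ with $v\in V$ and $w\in W$. A \emph{window} of a finite set is its intersection with a vertical strip.

\begin{proposition}\label{prop:diamond}
Let $k\ge3$, $t\ge1$ and $\delta>0$. Let $X_n$ be finite sets with $|X_n|\to\infty$, each with distinct $x$-coordinates and distinct $y$-coordinates, and each having no $k$-hole and no $t$-diamond. Let $S_n\subseteq X_n$ satisfy $|S_n|\ge\delta|X_n|$.

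Then there is $\delta'>0$ such that, along a subsequence, there are windows $X_n'$ of $X_n$ with $|X'_n|\to\infty$ and decreasing sets $S'_n\subseteq S_n\cap X_n'$ with $|S_n'|\ge\delta'|X_n'|$.
\end{proposition}

The rest of the section proves this proposition. We pass to a stationary limit and attach a real height to each of its points. We then show that the heights take only countably many values, and find the decreasing set among points of equal height.

\paragraph{Passing to the limit.} We follow Furstenberg's correspondence principle \cite{Fu}. Consider the compact space of all structures on $\Z$ consisting of an orientation of each triple, a linear order $\prec$, and a subset $S$. Label the points of $X_n$ from left to right by consecutive integers, giving the label $0$ to a uniformly random point. Record their orientations, their vertical order, and the subset $S_n$, and extend this data to $\Z$ arbitrarily.

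A subsequential weak limit of these distributions is shift-invariant, and gives the event $0\in S$ probability at least $\delta$. Almost surely, the structure on each finite interval is that of a window of $(X_n,S_n)$ for infinitely many $n$. By the ergodic decomposition, there is an ergodic measure $\p$ with the same properties. Almost surely, then, $\Z$ is a $k$-hole-free configuration with no $t$-diamond. We ignore null events below.

The random variables $\frac1{2N}\,|\{j:|j|\le N,\ j\prec0\}|$ are bounded, so they converge weakly in $L^2(\p)$ along some sequence of values of $N$. Let $Q_0$ be the limit, and let $Q_i$ be its translate to the point $i$. For fixed integers $a,b$ and any event $\mathcal E$ contained in $\{a\prec b\}$, we have, along this sequence,
\begin{equation}\label{eq:weak}
\E\bigl[(Q_b-Q_a)\mathbf 1_{\mathcal E}\bigr]=\lim_N\frac1{2N}\sum_{|j|\le N}\p(\mathcal E\text{ and }a\prec j\prec b).
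\end{equation}
Here we used that moving the range of $j$ by a constant does not change the limit. The right side is nonnegative for every such $\mathcal E$, so $a\prec b$ implies $Q_a\le Q_b$. Taking $\mathcal E=\{a\prec b,\ Q_a=Q_b\}$, we also get
\begin{equation}\label{eq:between}
\lim_N\frac1{2N}\sum_{|j|\le N}\p(Q_a=Q_b\text{ and }a\prec j\prec b)=0 .
\end{equation}

A \emph{band} is a set $Z=\{i:Q_i\in J\}$, where $J\subset\R$ is a fixed interval, possibly a single point, with $\p(Q_0\in J)>0$. By ergodicity, a band is unbounded in both directions. In a realization, finitely many consecutive points of a band are cut out by an axis-parallel rectangle. So every band is $k$-hole-free.

Let $Z$ be a band and $I$ a finite interval of integers. A \emph{right pair in $I$} is a pair of $t$-point sets $V<U$ in $Z\cap I$ such that all points of $Z$ later than $I$ are below every line $vu$ with $v\in V$, $u\in U$. A \emph{left pair in $I$} is a pair of $t$-point sets $U'<W$ in $Z\cap I$ such that all points of $Z$ earlier than $I$ are above every line $u'w$ with $u'\in U'$, $w\in W$. The two notions are exchanged by a half-turn of the plane, which preserves all our hypotheses.

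\begin{observation}\label{obs:pairs}
Let $I$ be entirely earlier than $I'$. If $(V,U)$ is a right pair in $I$ and $(U',W)$ is a left pair in $I'$, for the same band, then $V\prec U'$ and $U\prec W$ cannot both hold.
\end{observation}

\begin{proof}
Each $w\in W$ is below each line $vu$, so $u$ is above the line $vw$. Similarly each $u'\in U'$ is below each line $vw$. If both relations held, then $V,U,U',W$ would be a $t$-diamond.
\end{proof}

\paragraph{The distribution of heights.} We first rule out a continuum of heights.

\begin{lemma}\label{lem:atomic}
The distribution of $Q_0$ is purely atomic.
\end{lemma}

\begin{proof}
Suppose it has a nonzero nonatomic part. All but countably many points in the support of that part are accumulation points of the support from both sides. Choose four such points $\alpha<\theta<\theta'<\beta$. Let $Z_1,Z_2,Z_3$ be the bands of the intervals $(\alpha,\theta]$, $(\theta,\theta']$, $(\theta',\beta)$, and let $Z$ be their union. Then $Z_1\prec Z_2\prec Z_3$. By ergodicity, $Z_3\cap[0,\infty)$ has no highest point, and $Z_1\cap(-\infty,0]$ has no lowest point.

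We claim that $Z$ has, in some interval, a right pair $(V,U)$ with $V\subset Z_1$ and $U\subset Z_2$. Apply Lemma~\ref{lem:cap} to $Z_3\cap[0,\infty)$ to obtain $u_0<u_1<\cdots$. The lines $u_0u_j$ have positive slope, so every point of $Z$ later than $u_j$ is below the line $u_0u_j$.

Let $T$ be large in terms of $t$. Moving to the right from $u_0$, choose successively a $T$-point set $V_0\subset Z_1$, a $T$-point set $U_0\subset Z_2$, a set $F$ of $t$ of the $u_j$, and a set $G_0$ of $T$ of the $u_j$. Let $v\in V_0$ and $g\in G_0$. The point $v$ is below the line $u_0g$, since it is later and lower than $u_0$. The set $F$ is above the line $u_0g$, and therefore above the line $vg$.

By Ramsey's theorem for tripartite triple systems, there are $t$-point subsets $V\subset V_0$, $U\subset U_0$, $G\subset G_0$ such that $U$ is either above all the lines $vg$ with $v\in V$, $g\in G$, or below all of them. In the second case $V,F,U,G$ form a $t$-diamond, so the first case holds. Let $z\in Z$ be later than $G$. Then $z$ is below the line $u_0g$, hence below the line $vg$, hence below the line $vu$ for every $u\in U$. This proves the claim.

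Symmetrically, $Z$ has a left pair $(U',W)$ with $U'\subset Z_2$ and $W\subset Z_3$. So for some fixed interval $I'$, such a left pair exists in $I'$ with positive probability. By ergodicity, such left pairs exist in translates of $I'$ arbitrarily far to the right. Since $V\prec U'$ and $U\prec W$, this contradicts Observation~\ref{obs:pairs}.
\end{proof}

\paragraph{Finding the decreasing set.} We can now work inside a single atom.

\begin{proof}[Proof of Proposition~\ref{prop:diamond}]
By Lemma~\ref{lem:atomic}, there is $c$ such that $\gamma=\p(0\in S,\ Q_0=c)$ is positive. Let $Z=\{i:Q_i=c\}$. For an integer $M$ to be chosen, put $B_i=Z\cap[i,i+M]$. Call $B_i$ \emph{good} if both of the following hold:
\begin{enumerate}[label=(G\arabic*),nosep]
\item $B_i$ contains the highest point of $Z\cap[i,\infty)$, or there is a right pair in $[i,i+M]$;
\item $B_i$ contains the lowest point of $Z\cap(-\infty,i+M]$, or there is a left pair in $[i,i+M]$.
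\end{enumerate}
If $Z\cap[0,\infty)$ has no highest point, then the first $2t$ points given by Lemma~\ref{lem:cap} form a right pair. Hence almost surely (G1) holds for $i=0$ and all large $M$. By symmetry and shift-invariance, the probability of (G2) also tends to $1$. Fix $M$ so that $B_0$ is good with probability at least $1-\gamma/10$.

Good sets are nonempty, and we have that
\begin{equation}\label{eq:good}
\text{if $i+M<j$ and $B_i,B_j$ are good, then $B_i\prec B_j$ fails.}
\end{equation}
Indeed, $B_i\prec B_j$ would exclude the first alternative of (G1) for $B_i$ and the first alternative of (G2) for $B_j$. The resulting right and left pairs would contradict Observation~\ref{obs:pairs}.

Say that two disjoint sets \emph{interlace} if a point of one lies between two points of the other in the order $\prec$. For $d>M$, the probability that $B_0$ and $B_d$ interlace is at most
\[
\sum_{0\le a,b,e\le M}\Bigl(\p(Q_a=Q_b,\ a\prec e+d\prec b)+\p(Q_a=Q_b,\ a\prec e-d\prec b)\Bigr).
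\]
By \eqref{eq:between}, the average of this expression over $M<d\le N-M$ tends to $0$ along our sequence of $N$. Fix $d>M$ for which it is at most $\gamma/10$. If $B_i$ and $B_{i+d}$ are good and do not interlace, then $B_{i+d}\prec B_i$ by \eqref{eq:good}.

Call $i$ \emph{typical} if $i\in S\cap Z$, the sets $B_{i-d},B_i,B_{i+d}$ are good, and $B_{i+d}\prec B_i\prec B_{i-d}$. Each $i$ is typical with probability at least $\gamma-5\gamma/10=\gamma/2$. Suppose $i$ and $j$ are typical and $j-i>2d+M$. By \eqref{eq:good}, there are $z\in B_{i+d}$ and $z'\in B_{j-d}$ with $z'\prec z$. Therefore
\[
j\prec z'\prec z\prec i .
\]

For every $N$, with positive probability the interval $[1,N]$ contains at least $\gamma N/2$ typical points. Keeping those in a most popular residue class modulo $2d+M+1$, we obtain a decreasing subset of $S\cap[1,N]$ of size at least $\delta'N$, where $\delta'=\gamma/(2(2d+M+1))$. The structure on $[1,N]$ is that of a window of $(X_n,S_n)$ for infinitely many $n$. Letting $N\to\infty$ completes the proof.
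\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Suppose the theorem fails. By Lemma~\ref{lem:ramsey} and the remark after it, there are $k$, $m$ and sets $P_n$ with $|P_n|\to\infty$ that have no $k$-hole and no twin of depth $m$, uniform or not.

We proceed in three steps. First we divide directions into sectors and show that only boundedly many sectors matter. Then we refine the sectors until none contains large diamonds. Finally we apply Proposition~\ref{prop:diamond} to each sector.

\paragraph{Setting up the sectors.} An \emph{island} of $P_n$ is its intersection with a convex set. Islands have no $k$-hole. A \emph{family} is a sequence $X=(X_n)$ of islands $X_n\subseteq P_n$ with $|X_n|\to\infty$, indexed by an infinite set of integers. A \emph{subfamily} of $X$ is a family $Y$ with $Y_n\subseteq X_n$, indexed by an infinite subset of the indices of $X$. If a property holds for infinitely many $n$ on every infinite set of indices, then it holds for all large $n$; we use this in the inductions below.

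A \emph{frame} for $X$ consists of an integer $r\ge2$ and, for each $n$, distinct \emph{anchors} $a_{1,n},\dots,a_{r,n}\in P_n$ such that no line through two anchors meets $\conv X_n$. Framed families exist: take two points of $P_n$ as anchors, and let $X_n$ consist of the points on the fuller side of their line. A \emph{sector} is a vector $\sigma\in\{\pm1\}^r$. For $p,p'\in X_n$, write
\[
p\to_\sigma p'\quad\text{if}\quad [p,p',a_{i,n}]=\sigma_i\ \text{ for all }i .
\]
Each ordered pair of distinct points is related by exactly one sector. For sets, $Y\to_\sigma Y'$ means that this holds for all pairs in $Y\times Y'$.

For $p\in\conv X_n$, the lines joining $p$ to the anchors are distinct. They divide the directions at $p$ into $2r$ open angles, each belonging to a different sector. As $p$ moves in the connected set $\conv X_n$, no two of the lines ever coincide. So the sectors that occur, their cyclic order, and the two anchors bounding each angle do not depend on $p$. If $p\to_\sigma p'$, then the direction $p'-p$ lies in the angle of $\sigma$ both at $p$ and at $p'$.

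\begin{observation}\label{obs:projective}
If $\sigma$ occurs for $X_n$, then some projective map defined on $\conv X_n$ turns $\to_\sigma$ into the relation $<$, and gives the points of $X_n$ distinct $x$-coordinates and distinct $y$-coordinates. The map preserves convexity, and multiplies all orientations by a common sign.
\end{observation}

\begin{proof}
The relation $\to_\sigma$ is determined by the two anchors bounding its angle. The line through them misses $\conv X_n$. Send them to the points at infinity of the coordinate axes, and reflect in the axes as needed. The coordinates are distinct because $P_n$ is in general position.
\end{proof}

A \emph{$t$-diamond in $\sigma$} is a quadruple of sets that becomes a $t$-diamond under this map. That is, $Y^1\to_\sigma Y^i\to_\sigma Y^4$ for $i=2,3$, and the orientation $[y_1,y_i,y_4]$ is constant on $Y^1\times Y^i\times Y^4$, with opposite values for $i=2$ and $i=3$. For a framed family $X$, call $\sigma$
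\begin{itemize}[nosep]
\item \emph{absent} if for some $t$, no $X_n$ contains $t$-point sets $Y\to_\sigma Y'$;
\item \emph{essential} if it is not absent for any subfamily;
\item \emph{tame} if for some $t$, no $X_n$ contains a $t$-diamond in $\sigma$.
\end{itemize}
All three properties pass to subfamilies, and absent sectors are tame.

Orientation is the sign of a determinant that is affine in each point. So the conditions on the sets above survive when we replace each set by the island in its convex hull. Thus, if $\sigma$ is not absent, there are subfamilies with $Y_n\to_\sigma Y'_n$. If $\sigma$ is not tame, there are four subfamilies that satisfy the diamond conditions for every $n$ in their common index set.

A framed family is \emph{reduced} if each sector is absent or essential. Every framed family has a reduced subfamily: for each sector in turn that is not essential, pass to a subfamily for which it is absent. A \emph{refinement} is a subfamily whose frame is obtained by appending zero or more anchors. Each sector of a refinement \emph{extends} a sector of the original frame, and extensions of tame sectors are tame.

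\begin{observation}\label{obs:extend}
If $\sigma$ is essential, then every reduced refinement has an essential sector extending $\sigma$.
\end{observation}

\begin{proof}
If all extensions of $\sigma$ were absent, then $\sigma$ would be absent for this subfamily, by the bipartite Ramsey theorem.
\end{proof}

\begin{lemma}\label{lem:few}
A framed family has fewer than $2m$ essential sectors.
\end{lemma}

\begin{proof}
Suppose not. Since $\sigma$ and $-\sigma$ are essential together, there are $m$ essential sectors whose first entry is $+1$. At each point, their angles lie in a common half-plane. After passing to a subfamily, we may name them $\sigma^m,\dots,\sigma^1$ in counterclockwise order, for all $n$.

We show by induction on $j\le m$ that every subfamily contains, for all large $n$, a twin of depth $j$ in which each point is related to each subsequent point by one of $\sigma^1,\dots,\sigma^j$. This is trivial for $j=0$. For the inductive step, pass to any infinite set of indices, and take further subfamilies with $Y_n\to_{\sigma^j}Y'_n$. For large $n$ they contain twins $L$ and $R$ of depth $j-1$, given by the inductive hypothesis.

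If $p$ precedes $p'$ in $L$ and $z\in R$, then at $p$ the direction $p'-p$ lies counterclockwise from $z-p$, within a half-plane. So $[p,p',z]=-1$. If $z\in L$ and $p$ precedes $p'$ in $R$, then at $p$ the direction $p'-p$ lies counterclockwise from $p-z$, within a half-plane. So $[z,p,p']=+1$. Thus \eqref{eq:twin} holds, which completes the induction. The case $j=m$ contradicts the choice of $P_n$.
\end{proof}

\paragraph{Making the sectors tame.} The next lemma turns diamonds into one more level of a twin.

\begin{lemma}\label{lem:split}
Suppose $\sigma$ is essential but not tame for $X$. Then there are refinements $Y,Y'$ of $X$ with a common index set, essential sectors $\tau$ of $Y$ and $\tau'$ of $Y'$ extending $\sigma$, and a sign $\veps$, such that $Y_n\to_\sigma Y'_n$ and
\begin{align*}
[p,p',z]&=\veps&&\text{whenever $p\to_\tau p'$ in $Y_n$, and $z\in Y_n'$},\\
[z,p,p']&=-\veps&&\text{whenever $z\in Y_n$, and $p\to_{\tau'}p'$ in $Y'_n$}.
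\end{align*}
\end{lemma}

\begin{proof}
Take subfamilies $Y^1,\dots,Y^4$ that satisfy the diamond conditions in $\sigma$. They are pairwise disjoint.

We first shrink them so that, for all $i\ne j$, the set $Y^j_n$ lies on one side of every line spanned by $Y^i_n$. To achieve this for one ordered pair $(i,j)$, cut $Y_n^i$ by a half-plane down to $\min\{|Y^i_n|,\lfloor|Y^j_n|^{1/8}\rfloor\}$ points. These span lines that divide the plane into $O(|Y^j_n|^{1/2})$ cells. Keep only the points of $Y_n^j$ in the fullest cell. Both sizes still tend to infinity, and the property survives further shrinking.

Now append to the frame of each $Y^i$ one point from each of the other three sets. Restrict $Y^i_n$ to the fullest cell of the arrangement of lines through pairs of its anchors. This makes each $Y^i$ a refinement of $X$. Pass to subfamilies with a common index set so that all four are reduced. By Observation~\ref{obs:extend}, $Y^i$ has an essential sector $\tau^i$ extending $\sigma$.

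For $j\ne i$, let $s(i,j)$ be the entry of $\tau^i$ at the anchor taken from $Y^j$. By the first shrinking,
\[
[p,p',z]=s(i,j)\qquad\text{whenever $p\to_{\tau^i}p'$ in $Y^i_n$, and $z\in Y^j_n$}.
\]
Since $[z,p,p']=[p,p',z]$, we are done if $s(i,j)\ne s(j,i)$ for one of the five pairs $(1,2)$, $(1,3)$, $(1,4)$, $(2,4)$, $(3,4)$. Suppose that equality holds for all five.

Fix $n$ for which each $Y_n^i$ has a pair $p_i\to_{\tau^i}p'_i$, and let $\ell_i$ be the line through this pair. Apply the map of Observation~\ref{obs:projective}. Each $p_i'$ is then to the right of $p_i$. So for the five pairs, $p_j$ is above $\ell_i$ if and only if $p_i$ is above $\ell_j$. One of $p_2,p_3$ is vertically above the segment $p_1p_4$, say $p_2$, and the other is vertically below it.

Suppose $p_4$ is above $\ell_1$. Then $p_1$ is above $\ell_4$, so the segment $p_1p_4$ lies on or above both lines. Hence $p_2$ is above $\ell_1$ and $\ell_4$. It follows that $p_1$ and $p_4$ are both above $\ell_2$. This is impossible, because $\ell_2$ passes through $p_2$, which is above the segment $p_1p_4$. If $p_4$ is below $\ell_1$, the same argument applies with $p_3$ in place of $p_2$ and with ``above'' and ``below'' exchanged.
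\end{proof}

\begin{lemma}\label{lem:tame}
If $\sigma$ is essential for $X$, then some refinement of $X$ has a sector extending $\sigma$ that is both essential and tame.
\end{lemma}

\begin{proof}
Suppose not. We prove the following by induction on $j$: if $Y$ is a refinement of $X$ and $\tau$ is an essential sector of $Y$ extending $\sigma$, then for all large $n$, the set $Y_n$ contains a twin of depth $j$ in which $p\to_\tau p'$ whenever $p$ precedes $p'$. The case $j=0$ is trivial.

For the inductive step, restrict $Y$ to any infinite set of indices. The sector $\tau$ remains essential, so it is not tame. Apply Lemma~\ref{lem:split} to it, and apply the inductive hypothesis to the two resulting refinements and their sectors. For large $n$ in their index set we obtain twins $L$ and $R$ of depth $j-1$. They satisfy \eqref{eq:twin} and $L\to_\tau R$, and the sectors used inside them extend $\tau$. So their concatenation is as required. Taking $j=m$ contradicts the choice of $P_n$.
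\end{proof}

\begin{proposition}\label{prop:alltame}
There is a framed family all of whose sectors are tame.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:few}, we can choose a reduced framed family with the greatest possible number of sectors that are both essential and tame. Suppose that one of its sectors $\sigma$ is not tame. Then $\sigma$ is not absent, so it is essential. Take the refinement given by Lemma~\ref{lem:tame}, and pass to a reduced subfamily. There $\sigma$ has an essential tame extension. By Observation~\ref{obs:extend}, so does each sector that was essential and tame before. This contradicts maximality.
\end{proof}

\paragraph{Finishing the proof.} Let $X$ be the family from Proposition~\ref{prop:alltame}, and put $S_n=X_n$. We treat the finitely many sectors one at a time, replacing $X$ by a subfamily at each step. We maintain that $S_n\subseteq X_n$, that $|S_n|/|X_n|$ is bounded below by a positive constant, and that no two points of $S_n$ are related by a sector already treated.

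Let $\sigma$ be the next sector. If $\sigma$ fails to occur for infinitely many $n$, we restrict to those $n$. Otherwise, for large $n$, apply the map of Observation~\ref{obs:projective} to $X_n$. The images have no $k$-hole. Since $\sigma$ is tame, they have no $t$-diamond for some fixed $t$. Proposition~\ref{prop:diamond} gives windows $X'_n$ and decreasing sets $S'_n\subseteq S_n\cap X'_n$ of density bounded below in $X_n'$. In the original plane the windows are islands, so they form a subfamily, and all sectors remain tame for it. No two points of $S_n'$ are related by $\sigma$. Replace $(X_n,S_n)$ by $(X_n',S'_n)$.

After the last step, no two points of $S_n$ are related by any sector, so $|S_n|\le1$. But $|X_n|\to\infty$ and $|S_n|/|X_n|$ is bounded below. This contradiction proves Theorem~\ref{thm:structure}, and with it Theorem~\ref{thm:modular}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:ramsey}}\label{app:ramsey}

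The argument is that of \cite[Theorem~7]{BKLP}, written for subtwins.

\paragraph{Coloring points.} If the points of a twin of depth $a+b$ are colored red and blue, then there is a red subtwin of depth $a$ or a blue subtwin of depth $b$. For $a=0$ this is clear. For $a>0$, by induction on $a$, either one half contains a blue subtwin of depth $b$, or both halves contain red subtwins of depth $a-1$, whose union is a red subtwin of depth $a$. By induction on $c$, every $c$-coloring of the points of a twin of depth $cs$ has a monochromatic subtwin of depth $s$.

\paragraph{Coloring pairs.} We show that for all $m_1,\dots,m_c$, every sufficiently deep twin with $c$-colored pairs has, for some $i$, a subtwin of depth $m_i$ all of whose pairs have color $i$. We induct on $m_1+\dots+m_c$. The statement is trivial if some $m_i$ is $0$. Otherwise, let $s$ be a depth that suffices for each of the $c$ tuples obtained by decreasing one entry by $1$.

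Take a very deep twin, and fix a subtwin $L_0$ of depth $cs$ in its left half. Color each point of the right half by the list of colors of its pairs with $L_0$. There is a subtwin $R$ of depth $s$ in the right half on which this list is constant. Color each point of $L_0$ by the common color of its pairs with $R$. We obtain a subtwin $L\subseteq L_0$ of depth $s$ such that all pairs between $L$ and $R$ have one color $i$.

Apply the inductive hypothesis to $L$ and to $R$, with $m_i$ decreased by $1$. If either contains a subtwin of depth $m_j$ in a color $j\ne i$, we are done. Otherwise both contain subtwins of depth $m_i-1$ in color $i$, and their union is the required subtwin.\qed

\begin{thebibliography}{99}\small

\bibitem{BKLP} M.~Balko, J.~Kyn\v{c}l, S.~Langerman, and A.~Pilz. Induced Ramsey-type results and binary predicates for point sets. \emph{Electron. J. Combin.} 24(4) (2017), Paper 4.24. arXiv:1705.01909.

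\bibitem{BDV} A.~Bialostocki, P.~Dierker, and B.~Voxman. Some notes on the Erd\H{o}s--Szekeres theorem. \emph{Discrete Math.} 91 (1991), 231--238.

\bibitem{BCH} B.~Bukh, T.-W.~Chao, and R.~Holzman. On convex holes in $d$-dimensional point sets. \emph{Combin. Probab. Comput.} 31 (2022), 101--108. arXiv:2007.08972.

\bibitem{Ca} Y.~Caro. On the generalized Erd\H{o}s--Szekeres conjecture --- a new upper bound. \emph{Discrete Math.} 160 (1996), 229--233.

\bibitem{Ce} J.~\v{C}ern\'y. A simple proof for open cups and caps. \emph{European J. Combin.} 29 (2008), 218--226.

\bibitem{De} W.~Deuber. A generalization of Ramsey's theorem for regular trees. \emph{J. Combin. Theory Ser. B} 18 (1975), 18--23.

\bibitem{Do} J.-P.~Doignon. Convexity in cristallographical lattices. \emph{J. Geom.} 3 (1973), 71--85.

\bibitem{EORW} D.~Eppstein, M.~Overmars, G.~Rote, and G.~Woeginger. Finding minimum area $k$-gons. \emph{Discrete Comput. Geom.} 7 (1992), 45--58.

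\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{Fu} H.~Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. \emph{J. Analyse Math.} 31 (1977), 204--256.

\bibitem{Ge} T.~Gerken. Empty convex hexagons in planar point sets. \emph{Discrete Comput. Geom.} 39 (2008), 239--272.

\bibitem{Hf} A.~J.~Hoffman. Binding constraints and Helly numbers. \emph{Ann. New York Acad. Sci.} 319 (1979), 284--288.

\bibitem{Ho} J.~D.~Horton. Sets with no empty convex $7$-gons. \emph{Canad. Math. Bull.} 26 (1983), 482--484.

\bibitem{KPT} G.~K\'arolyi, J.~Pach, and G.~T\'oth. A modular version of the Erd\H{o}s--Szekeres theorem. \emph{Studia Sci. Math. Hungar.} 38 (2001), 245--259.

\bibitem{KS} G.~K\'arolyi and J.~Solymosi. Erd\H{o}s--Szekeres theorem with forbidden order types. \emph{J. Combin. Theory Ser. A} 113 (2006), 455--465.

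\bibitem{KT} G.~K\'arolyi and G.~T\'oth. Erd\H{o}s--Szekeres theorem for point sets with forbidden subconfigurations. \emph{Discrete Comput. Geom.} 48 (2012), 441--452.

\bibitem{Ko09} V.~A.~Koshelev. On Erd\H{o}s--Szekeres problem and related problems. arXiv:0910.2700 (2009).

\bibitem{Ko10} V.~A.~Koshelev. The Erd\H{o}s--Szekeres theorem and congruences. \emph{Math. Notes} 87 (2010), 537--542.

\bibitem{KK} V.~Koshelev and A.~Koshka. Combinatorial geometry of Erd\H{o}s--Szekeres type problems: SAT/ASP modeling and linear subreduction. arXiv:2604.20120 (2026).

\bibitem{Ni} C.~M.~Nicol\'as. The empty hexagon theorem. \emph{Discrete Comput. Geom.} 38 (2007), 389--397.

\bibitem{Va02} P.~Valtr. A sufficient condition for the existence of large empty convex polygons. \emph{Discrete Comput. Geom.} 28 (2002), 671--682.

\bibitem{Va07} P.~Valtr. Open caps and cups in planar point sets. \emph{Discrete Comput. Geom.} 37 (2007), 565--576.

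\end{thebibliography}

\end{document}
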